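\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Equidistribution of zeros from Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Tur\'an theorem bounds the angular discrepancy of the zeros of a polynomial in terms of its size on the unit circle. We prove Soundararajan's form of this theorem, with $\sqrt6$ in place of his constant $8/\pi$, by applying Jensen's formula to $1+F$, where $F$ is a fractional power of a polynomial. No Fourier analysis or smoothing is needed.
\end{abstract}

\maketitle

\section{Introduction.}

The zeros of $z^N-1$ are spread evenly around the unit circle, and on that circle the polynomial never exceeds $2$ in size. Gather the zeros at one point, as in $(z-1)^N$, and the size grows to $2^N$. Erd\H{o}s and Tur\'an \cite{ET} discovered that this is a general phenomenon: a suitably normalized polynomial whose zeros are unevenly distributed must be large somewhere on the circle. For the moduli of the zeros this is a familiar consequence of Jensen's formula. The purpose of this note is to show that the same formula also handles their angles.

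Consider a polynomial of degree $N\ge1$,
$$
P(z)=z^N+a_{N-1}z^{N-1}+\cdots+a_0=\prod_{j=1}^N (z-\rho_je^{i\theta_j}),
$$
with $a_0\ne0$ and all $\rho_j>0$. In the notation of Soundararajan \cite{Sound}, its size is measured by
$$
h(P)=\frac1{2\pi}\int_0^{2\pi}\log^+\frac{|P(e^{i\theta})|}{\sqrt{|a_0|}}\,d\theta,
\qquad \log^+x=\log\max(1,x).
$$
The first half of the Erd\H{o}s--Tur\'an theorem says that few of the $\rho_j$ can be far from $1$ when $h(P)$ is small.

\begin{theorem}\label{thm1}
For every such polynomial $P$,
$$
\prod_{j=1}^N\max\Big(\rho_j,\frac1{\rho_j}\Big)\le \exp(2h(P)).
$$
\end{theorem}

Our main concern is the second half. For an arc $I$ of the unit circle, of length $|I|$, let $N(I;P)$ count the indices $j$ with $e^{i\theta_j}\in I$. The {\sl discrepancy} of the angles is
$$
{\mathcal D}(P)=\sup_I\Big|N(I;P)-\frac{|I|}{2\pi}N\Big|.
$$

\begin{theorem}\label{thm2}
For every such polynomial $P$,
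$$
{\mathcal D}(P)\le\sqrt{6Nh(P)}.
$$
\end{theorem}

Since $\sqrt6=2.449\ldots$ and $8/\pi=2.546\ldots$, this contains the main result of \cite{Sound}, namely ${\mathcal D}(P)\le\frac8\pi\sqrt{Nh(P)}$.

The original bound in \cite{ET} had the constant $16$, and involved the larger quantity $\log H(P)$ in place of $h(P)$, where $H(P)=\max_{|z|=1}|P(z)|/\sqrt{|a_0|}$. Ganelius \cite{Ganelius} recast the problem as one about conjugate harmonic functions and obtained the constant $\sqrt{2\pi/k}=2.619\ldots$, with $k$ Catalan's constant; Mignotte \cite{Mignotte} then proved the same bound with $h(P)$. Amoroso and Mignotte \cite{AM} found a very short derivation from Kolmogorov's weak type inequality for conjugate functions. Even with the optimal form of that inequality, due to Davis \cite{Davis}, this route gives $\sqrt{2\pi/k}$, which exceeds $8/\pi$.

Soundararajan reached $8/\pi$ by expressing power sums of the zeros as Fourier coefficients of $\log|P|$, smoothing the indicator function of the arc, and estimating the conjugate Fourier series that results. By solving an extremal problem for the Hilbert transform, Carneiro et al.\ \cite{AIM} pushed his method to $4/\sqrt\pi=2.256\ldots$. Very recently Carneiro and Milinovich \cite{CM}, using different test functions in three regimes, found the best possible constant $1.759\ldots$. They also simplified the proof of the theorem of Shu and Wang \cite{SW} that $\sqrt2$ is the best constant in the version with $\log H(P)$.

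Thus the constant in Theorem \ref{thm2} is no record, and the point of this note is the proof. It is closest to the work of Ganelius, Mignotte, and Amoroso--Mignotte, from which we take the idea of comparing the modulus of a polynomial with its argument, and of exploiting that the argument can rise only at a bounded rate. What seems to be new is that the comparison may be made through Lemma \ref{lem} below, which needs only the triangle inequality and Jensen's formula. That lemma stands in for Kolmogorov's inequality. The general device of proving such inequalities by pointwise comparison with a subharmonic function is classical; see \cite{Pichorides} and \cite{Essen}.

\section{Jensen's formula and the moduli of the zeros.}

Let $G$ be holomorphic on a neighborhood of the closed unit disk, with $G(0)\neq 0$, and let $z_1,\dots,z_n$ be its zeros in the open disk. Jensen's formula \cite[\S5.3.1]{Ahlfors} reads
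$$
\frac1{2\pi}\int_0^{2\pi}\log|G(e^{i\theta})|\,d\theta=\log|G(0)|+\sum_{\ell=1}^n\log\frac1{|z_\ell|}.
$$
In particular,
\begin{equation}\label{jensen}
\int_0^{2\pi}\log|G(e^{i\theta})|\,d\theta\ge0\qquad\text{if } G(0)=1.
\end{equation}
The inequality \eqref{jensen} remains true if $G$ is only continuous on the closed disk and holomorphic inside. To see this, apply it to $G(rz)$ and let $r$ increase to $1$; Fatou's lemma applies because $\log|G|$ is bounded above.

For completeness we give the usual proof of Theorem \ref{thm1}, as in \cite{Sound}. By Jensen's formula, the mean of $\log(|z-\rho_je^{i\theta_j}|/\sqrt{\rho_j})$ over the unit circle is $\log^+\rho_j-\frac12\log\rho_j=\frac12|\log\rho_j|$. Summing over $j$, and using $|a_0|=\prod_j\rho_j$, we get
$$
\frac12\sum_{j=1}^N|\log\rho_j|=\frac1{2\pi}\int_0^{2\pi}\log\frac{|P(e^{i\theta})|}{\sqrt{|a_0|}}\,d\theta\le h(P),
$$
which is Theorem \ref{thm1}.

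\section{An inequality between argument and modulus.}

Suppose that $F$ is holomorphic with $F(0)=1$. By \eqref{jensen}, the geometric mean of $|1+F|$ on the unit circle is at least $2$. Wherever $F$ points away from the positive real axis there is cancellation in $1+F$, and $|F|$ must be large somewhere to make up for it. We measure the cancellation by the function
$$
w(t)=-\log\max\big(\tfrac12,\,|\cos(t/2)|\big),
$$
which is continuous, nonnegative, and $2\pi$-periodic.

\begin{lemma}\label{lem}
Let $F$ be continuous on the closed unit disk and holomorphic inside, with $F(0)=1$. Write $F(e^{i\theta})=|F(e^{i\theta})|e^{i\phi(\theta)}$ with $\phi$ real and measurable. Then
$$
\int_0^{2\pi}w(\phi(\theta))\,d\theta\le\int_0^{2\pi}\log^+|F(e^{i\theta})|\,d\theta.
$$
\end{lemma}

\begin{proof}
If $0\le R\le1$, then $1+Re^{it}$ lies on the segment from $1$ to $1+e^{it}$, so that
$$
|1+Re^{it}|\le\max(1,|1+e^{it}|)=2e^{-w(t)}.
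$$
If $R>1$, it follows that $|1+Re^{it}|=R\,|1+R^{-1}e^{it}|\le 2Re^{-w(t)}$. Hence for every $\theta$,
$$
\log\Big|\frac{1+F(e^{i\theta})}2\Big|\le\log^+|F(e^{i\theta})|-w(\phi(\theta)).
$$
The integral of the left side is nonnegative, by \eqref{jensen} with $G=(1+F)/2$.
\end{proof}

We shall also want a rough lower bound for the mean of $w$. For $|t|\le2\pi/3$ we have $w(t)=\int_0^{|t|/2}\tan x\,dx\ge t^2/8$, while $w(t)=\log2$ for $2\pi/3\le|t|\le\pi$. Since $\pi>3$ and $\log2>2/3$, this gives
\begin{equation}\label{mean}
\frac1{2\pi}\int_{-\pi}^{\pi}w(t)\,dt\ge\frac{\pi^2}{81}+\frac{\log2}3>\frac19+\frac29=\frac13.
\end{equation}

\section{Proof of Theorem \ref{thm2}.}

Given an arc $I$, put
$$
\Delta=\frac{|I|}{2\pi}N-N(I;P).
$$
We must show that $\Delta^2\le6Nh(P)$. Passing to the complementary arc changes the sign of $\Delta$, and removing the endpoints of $I$ does not decrease $\Delta$. So we may suppose that $\Delta>0$ and that $I=\{e^{i\theta}:a<\theta<b\}$, where $a<b\le a+2\pi$. Using principal powers, define
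$$
F(z)=\prod_{j=1}^N(1-ze^{-i\theta_j})^{2/\Delta}.
$$
For $|z|\le1$, the number $1-ze^{-i\theta_j}$ has positive real part except at $z=e^{i\theta_j}$, where it vanishes. As the exponent is positive, $F$ satisfies the hypotheses of Lemma \ref{lem}.

The modulus of $F$ is controlled by an observation of Schur (see \cite{AM} or \cite{Sound}). For $|z|=1$,
$$
|z-\rho_je^{i\theta_j}|^2=\rho_j|1-ze^{-i\theta_j}|^2+(1-\rho_j)^2\ge\rho_j|1-ze^{-i\theta_j}|^2.
$$
Multiplying over $j$ gives $|F(z)|\le(|P(z)|/\sqrt{|a_0|})^{2/\Delta}$, and therefore
\begin{equation}\label{modulus}
\frac1{2\pi}\int_0^{2\pi}\log^+|F(e^{i\theta})|\,d\theta\le\frac{2h(P)}{\Delta}.
\end{equation}

The argument of $F$ can be written down exactly. Since $1-e^{ix}=2\sin(x/2)\,e^{i(x-\pi)/2}$ for $0\le x<2\pi$, we may take
$$
\phi(\theta)=\frac{2\pi}{\Delta}\sum_{j=1}^N\Big(\Big\{\frac{\theta-\theta_j}{2\pi}\Big\}-\frac12\Big),
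$$
where $\{x\}$ is the fractional part of $x$. This is a $2\pi$-periodic sawtooth: it rises with constant slope $N/\Delta$, and each $\theta_j$ contributes a downward jump of $2\pi/\Delta$. Its net gain along $I$ is one full turn,
$$
\phi(b-)-\phi(a+)=\frac{N|I|-2\pi N(I;P)}{\Delta}=2\pi.
$$
Let $W$ be an antiderivative of $w$. Away from its finitely many jumps in $(a,b)$, the function $W(\phi(\theta))$ has derivative $(N/\Delta)w(\phi(\theta))$. The jumps are all downward, because $W$ is increasing. Thus
\begin{equation}\label{argument}
\frac N\Delta\int_a^b w(\phi(\theta))\,d\theta\ge W(\phi(b-))-W(\phi(a+))=\int_{-\pi}^{\pi}w(t)\,dt.
\end{equation}

Since $w\ge0$, the integral on the left of \eqref{argument} is at most the integral over a full period. Combining \eqref{mean}, \eqref{argument}, Lemma \ref{lem}, and \eqref{modulus}, we obtain
$$
\frac{\Delta}{3N}\le\frac1{2\pi}\int_0^{2\pi}w(\phi(\theta))\,d\theta
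\le\frac1{2\pi}\int_0^{2\pi}\log^+|F(e^{i\theta})|\,d\theta\le\frac{2h(P)}{\Delta}.
$$
Hence $\Delta^2\le6Nh(P)$, and the theorem follows. \qed

\smallskip

In retrospect, the square root in Theorem \ref{thm2} arises from two factors of $\Delta$. When an arc is short of $\Delta$ zeros, the exponent $2/\Delta$ makes the argument of $F$ gain a full turn along it. Rising at the rate $N/\Delta$, the argument needs at least a proportion $\Delta/N$ of the circle to do so. The resulting cancellation in $1+F$ must be paid for by the mean of $\log^+|F|$, and the same exponent keeps that mean at most $2h(P)/\Delta$.

\end{document}
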